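\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\swapnumbers

\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{kor*}{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathbb W}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Characterization of correspondence spaces]{An elementary proof of
the characterization of correspondence spaces for parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q\subset P$ be parabolic subgroups of a semisimple Lie group $G$. By
a theorem of A.~\v Cap, a parabolic geometry of type $(G,Q)$ is locally
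the correspondence space of a geometry of type $(G,P)$ if and only if its
curvature vanishes upon insertion of elements of $\p$. For regular normal
geometries it is enough to test this on the harmonic curvature.

We give short proofs of both statements. The first is reduced to one
linear ordinary differential equation. The second follows from the Bianchi
identity and an orthogonality argument in a finite dimensional vector
space, without splitting operators, Laplacians or Casimir operators.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

This article is concerned with recognizing those parabolic geometries
which come from a geometry on a manifold of smaller dimension. Let
$Q\subset P$ be parabolic subgroups of a semisimple Lie group $G$. Dividing
the Cartan bundle of a geometry of type $(G,P)$ by $Q$, one obtains a
geometry of type $(G,Q)$, its \emph{correspondence space}. The main result
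of \v Cap's article \cite{Cap} describes the local image of this
construction. A geometry of type $(G,Q)$ is locally a correspondence space
if and only if its curvature satisfies $\ka(\p,\g)=0$ (Theorem 2.7 there).
In the regular normal case, this is equivalent to the condition
$\ka_H(\p,\g)=0$ on the harmonic curvature (Theorem 3.3 there).

The original proof of the first statement integrates an action of $\p$ to
a local action of $P$ by Lie's second fundamental theorem. This action is
matched with the principal action of $Q$, and then the Cartan connection
is shown to be equivariant. The same route is taken in Theorem 1.5.14 of
\cite{book} and in the recent generalization in Proposition 3 of
\cite{Guo}.

The second statement is the deeper one. In \cite{Cap}, the curvature is
recovered from $\ka_H$ by a splitting operator from the theory of
Bernstein--Gelfand--Gelfand (BGG) sequences \cite{CSS,CD}. This operator is
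expanded in terms of a Weyl structure, and Kostant's formula for his
Laplacian \cite{Kostant} is used to show that the terms preserve the
relevant submodule. \v Cap and Sou\v cek later simplified this, using
polynomial formulae for splitting operators and the curved Casimir
operator, see Propositions 4.16 and 4.18 of \cite{CSo}. Closest to our
argument is section 4 of the article \cite{CDT} by \v Cap, Doubrov and
The. It proves an analogous result for the non--parabolic geometries
associated to higher order ODEs, by an iteration modelled on the BGG
machinery. Writing the hypothesis in the form $\ka\in\W+\im(\partial^*)$
for a submodule $\W$, and inserting a vertical direction into the
covariant exterior derivative, both occur there.

Let us indicate how we proceed. In section \ref{2} we show that, if
$\ka(\p,\g)=0$, the Cartan connection is determined along the flow lines
belonging to $\p$ by its pullback to a transversal. This is E.~Cartan's
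classical device of integrating the structure equations along rays, see
Chapter I, \S8 of \cite{Helgason}. It identifies the geometry with an
explicit correspondence space, so that no group action has to be
constructed. In section \ref{3} we use the Bianchi identity one
homogeneity at a time, as in the proof that $\ka_H=0$ implies $\ka=0$,
which goes back to Tanaka \cite{Tanaka}. The new point is Lemma
\ref{3.2}, which does the work of both the splitting operator and
Kostant's formula. Its proof consists in computing two norms. From
Kostant's theory we only need that $\partial$ and $\partial^*$ are adjoint,
and we recall the proof of this.

No result of \cite{Cap} is used. The general statements on splitting
operators proved there are bypassed rather than reproved. Section \ref{4}
contains remarks on the holomorphic case, on other curvature restrictions,
and on the local nature of the theorem.

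\section{Descending to a twistor space}\label{2}

\subsection{Notation}\label{2.1}
Let $\g=\bigoplus_i\g_i$ be the grading defined by $\q$. Thus
$\g=\q_-\oplus\g_0\oplus\q_+$ and $\q=\g_0\oplus\q_+$, where $\q_\pm$ is
the sum of the components of positive respectively negative degree. Put
$\m:=\p\cap\q_-$, so that $\p=\m\oplus\q$. The grading element lies in
$\g_0\subset\p$, so $\p$ and $\m$ are graded subspaces. The annihilators of
$\q$ and $\p$ under the Killing form $B$ are $\q_+$ and the nilradical
$\p_+\subset\q_+$ of $\p$.

Let $(\pi:\G\to M,\om)$ be a parabolic geometry of type $(G,Q)$, i.e.~a
principal $Q$--bundle with a Cartan connection $\om\in\Omega^1(\G,\g)$. For
$X\in\g$ we write $X^\G$ for the vector field $\om^{-1}(X)$. The curvature
function is $\ka(X,Y)=d\om(X^\G,Y^\G)+[X,Y]$, or equivalently
\begin{equation}\label{bracket}
\om([X^\G,Y^\G])=[X,Y]-\ka(X,Y).
\end{equation}
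It is $Q$--equivariant and vanishes if one entry lies in $\q$.

We will use the usual description of Cartan connections in a
trivialization. If $\om$ is a Cartan connection on a principal bundle with
structure group $H$ and $s$ is a local section, then the pullback of $\om$
along $(x,h)\mapsto s(x)h$ is
\begin{equation}\label{gauge}
\Ad(h^{-1})\circ\alpha+h^{-1}dh,\qquad\text{where }\alpha=s^*\om.
\end{equation}
Conversely, if $\alpha\in\Omega^1(N,\g)$ induces isomorphisms
$T_xN\to\g/\mathfrak h$, then \eqref{gauge} defines a Cartan connection on
$N\times H$.

\subsection{}\label{2.2}
The \emph{correspondence space} of a geometry $(\tilde\G\to N,\tilde\om)$
of type $(G,P)$ is the geometry $(\tilde\G\to\tilde\G/Q,\tilde\om)$ of type
$(G,Q)$. The two have the same curvature function, so every correspondence
space satisfies
\begin{equation}\label{cond}
\ka(A,X)=0\qquad\text{for all }A\in\p,\ X\in\g.
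\end{equation}

To define normality, put $C^k:=\Lambda^k\q_+\otimes\g$ and
$C^k_\p:=\Lambda^k\p_+\otimes\g\subset C^k$. Via $B$, these are the spaces
of alternating $k$--linear maps $\g^k\to\g$ which vanish upon insertion of
an element of $\q$ respectively $\p$. Hence $\ka$ has values in $C^2$, and
\eqref{cond} says that it has values in $C^2_\p$. Denoting insertion by
$i_A$, an element $\ph\in C^k$ lies in $C^k_\p$ if and only if $i_A\ph=0$
for all $A\in\m$. We write $X\cdot\ph$ for the natural action of $\g$ on
$\Lambda^k\g\otimes\g$. Then $C^k$ is a $\q$--module and $C^k_\p$ is a
$\p$--module.

The \emph{codifferential} $\partial^*:C^{k+1}\to C^k$ is the boundary
operator for the homology of $\q_+$ with coefficients in $\g$, so
$\partial^*\circ\partial^*=0$. With a convenient overall sign, it is
determined by $\partial^*|_{C^0}=0$ and
\begin{equation}\label{codiff}
\partial^*(Z\wedge\ph)=Z\cdot\ph-Z\wedge\partial^*\ph
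\qquad\text{for }Z\in\q_+.
\end{equation}
By induction on $k$, this formula shows that $\partial^*$ is
$Q$--equivariant, that it maps $C^{k+1}_\p$ to $C^k_\p$, and that this
restriction is $P$--equivariant. The restriction is the codifferential for
$\p$. A geometry of either type is \emph{normal} if $\partial^*\ka=0$.

\subsection{}\label{2.3}
For a geometry of type $(G,Q)$, the subbundle $\om^{-1}(\p)\subset T\G$ is
the preimage of a distribution $E\subset TM$. It is involutive if and only
if $E$ is, and it is spanned by the fields $A^\G$ with $A\in\p$. So by
\eqref{bracket}, \emph{$E$ is integrable if and only if
$\ka(\p,\p)\subset\p$}. In particular, \eqref{cond} implies integrability.

A \emph{local leaf space}, or \emph{twistor space}, is a surjective
submersion $\psi:U\to N$ defined on an open subset $U\subset M$, such that
$\ker(T\psi)=E|_U$. We say that the geometry \emph{descends along $\psi$}
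if there are a geometry $(\tilde\G\to N,\tilde\om)$ of type $(G,P)$ and a
$Q$--equivariant open embedding $\Phi:\pi^{-1}(U)\to\tilde\G$ which covers
$\psi$ and satisfies $\Phi^*\tilde\om=\om$. Such a $\Phi$ is an isomorphism
onto an open part of the correspondence space.

\begin{lem*}
Assume \eqref{cond}. Let $\sigma:N\to\G$ be a smooth map, and let
$V\subset\m$ be a ball around zero such that
$s(x,A):=\Fl^{A^\G}_1(\sigma(x))$ is defined on $N\times V$. Then
$$
s^*\om=e^{-\ad(A)}\circ\sigma^*\om+\int_0^1e^{-t\ad(A)}\circ dA\;dt.
$$
In particular, $s^*\om$ depends only on the form $\sigma^*\om$.
\end{lem*}
\begin{proof}
Put $f(t,x,A):=\Fl^{A^\G}_t(\sigma(x))$ for $t\in[0,1]$. Then
$f^*\om=A\,dt+\beta_t$ for a family of forms
$\beta_t\in\Omega^1(N\times V,\g)$, with $\beta_0=\sigma^*\om$ and
$\beta_1=s^*\om$. By \eqref{cond}, the pullback of
$d\om+\frac12[\om,\om]$ along $f$ vanishes upon insertion of
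$\partial/\partial t$. This reads as
$$
\tfrac{d}{dt}\beta_t-dA+[A,\beta_t]=0,
$$
and solving this linear equation gives the claim.
\end{proof}

\subsection{}\label{2.4}
We can now compare a geometry satisfying \eqref{cond} with the
correspondence space defined by the same form $\sigma^*\om$.

\begin{thm*}
Let $(\pi:\G\to M,\om)$ be a parabolic geometry of type $(G,Q)$ which
satisfies \eqref{cond}, and let $\psi:U\to N$ be a local leaf space for $E$.

\noindent
(1) Each point of $U$ has a neighborhood $U'$ such that $\psi|_{U'}$ has
connected fibers and the geometry descends along $\psi|_{U'}$ (and hence
along the restriction of $\psi$ to any open subset of $U'$). One may take
the principal $P$--bundle to be trivial.

\noindent
(2) If the geometry descends along $\psi$, then $\tilde\om$ is normal if
and only if $\om$ is normal over $U$.

\noindent
(3) If the geometry descends along $\psi$ and the fibers of $\psi$ are
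connected, then the geometry on $N$ is unique up to an isomorphism
covering the identity.
\end{thm*}
\begin{proof}
(1) Fix $u_0\in\pi^{-1}(U)$ and put $x_0:=\psi(\pi(u_0))$. Choose a section
$\sigma$ of the submersion $\psi\circ\pi$ over a neighborhood $N'$ of
$x_0$, with $\sigma(x_0)=u_0$. The kernel of $T(\psi\circ\pi)$ is
$\om^{-1}(\p)$, so $\alpha:=\sigma^*\om$ induces isomorphisms
$T_xN'\to\g/\p$. Hence \eqref{gauge} defines a Cartan connection
$\tilde\om$ on $\tilde\G:=N'\times P$, whose pullback along $x\mapsto(x,e)$
is $\alpha$.

For $N'$ and $V$ small enough, the flow lines in Lemma \ref{2.3} exist and
stay in $\pi^{-1}(U)$. We apply the lemma to $\om$ and to the
correspondence space of $\tilde\om$. It shows that the maps
$$
s(x,A)=\Fl^{A^\G}_1(\sigma(x))\in\G,\qquad
\tilde s(x,A)=(x,\exp(A))\in\tilde\G
$$
satisfy $s^*\om=\tilde s^*\tilde\om$. At $(x_0,0)$ this form equals
$\alpha+dA$, which induces an isomorphism $T_{x_0}N'\oplus\m\to\g/\q$.
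Shrinking $N'$ and $V$, we may thus assume that $s$ and $\tilde s$ project
to diffeomorphisms from $N'\times V$ onto open subsets $U'\subset M$ and
$\tilde U'\subset\tilde\G/Q$. Then they can be viewed as local sections of
the two principal $Q$--bundles, and
$$
\Phi(s(x,A)q):=\tilde s(x,A)q\qquad(q\in Q)
$$
is a $Q$--equivariant open embedding of $\pi^{-1}(U')$. By \eqref{gauge} it
satisfies $\Phi^*\tilde\om=\om$. The fields $A^\G$ are tangent to the fibers
of $\psi\circ\pi$, so $\psi(\pi(s(x,A)))=x$. Hence $\Phi$ covers $\psi$, and
the fibers of $\psi|_{U'}$ are diffeomorphic to $V$.

\noindent
(2) The curvature functions satisfy $\ka=\tilde\ka\circ\Phi$. The image of
$\Phi$ meets every $P$--orbit, and $\partial^*\tilde\ka$ is
$P$--equivariant by \ref{2.2}.

\noindent
(3) Let $\Phi_i:\pi^{-1}(U)\to(\tilde\G_i,\tilde\om_i)$, $i=1,2$, be two
such embeddings. For a point $u$ over $x\in N$, let $F_u$ be the
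$P$--equivariant map between the fibers of $\tilde\G_1$ and $\tilde\G_2$
over $x$ which sends $\Phi_1(u)$ to $\Phi_2(u)$. Then $F_{uq}=F_u$ for
$q\in Q$. For $A\in\p$ we have
$\Phi_i(\Fl_t^{A^\G}(u))=\Phi_i(u)\exp(tA)$, so $F_u$ is also constant along
the flow lines of $A^\G$. Thus $u\mapsto F_u$ induces a locally constant
function on $\psi^{-1}(x)$, so $F_u$ depends only on $x$. We obtain an
equivariant bijection $F:\tilde\G_1\to\tilde\G_2$ with
$F\circ\Phi_1=\Phi_2$. For any local section $\sigma$ of $\psi\circ\pi$, it
maps the section $\Phi_1\circ\sigma$ to the section $\Phi_2\circ\sigma$.
These sections both pull back the respective connection to $\sigma^*\om$.
So $F$ is a diffeomorphism, and $F^*\tilde\om_2=\tilde\om_1$ by
\eqref{gauge}.
\end{proof}

Notice that, unlike in \cite{Cap}, we did not have to assume that $P/Q$ is
connected.

\section{Passing from the harmonic to the full curvature}\label{3}

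\subsection{The harmonic curvature}\label{3.1}
Restricting maps to $\q_-$ identifies $C^k$ with $L(\Lambda^k\q_-,\g)$. So
we have the Lie algebra cohomology differential $\partial:C^k\to C^{k+1}$,
which satisfies Cartan's formula
\begin{equation}\label{cartan}
i_X\partial\ph=(X\cdot\ph)|_{\q_-}-\partial i_X\ph
\qquad\text{for }X\in\q_-.
\end{equation}
Choose a Cartan involution $\theta$ of $\g$ with $\theta(\g_i)=\g_{-i}$,
see section 3.3.1 of \cite{book}. Put $X^\flat:=-\theta(X)$. The inner
product $\langle X,Y\rangle:=B(X,Y^\flat)$ on $\g$ induces inner products on
the spaces $C^k$, and $\ad(X)$ is adjoint to $\ad(X^\flat)$. For $X\in\q_-$
we have $X^\flat\in\q_+$. The adjoint of $i_X$ is
$\ph\mapsto X^\flat\wedge\ph$, and the adjoint of
$\ph\mapsto(X\cdot\ph)|_{\q_-}$ is $\ph\mapsto X^\flat\cdot\ph$. Taking
adjoints in \eqref{cartan}, we see that the adjoint of $\partial$ satisfies
\eqref{codiff}. So $\partial^*$ is adjoint to $\partial$, as observed by
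Kostant.

In particular, $\ker(\partial)=\im(\partial^*)^\perp$. For a normal
geometry we can therefore uniquely write
$$
\ka(u)\in\ka_H(u)+\im(\partial^*)\qquad\text{with }
\ka_H(u)\in\ker(\partial)\cap\ker(\partial^*).
$$
The function $\ka_H:\G\to C^2$ is the \emph{harmonic curvature}.

The grading element splits each $\ph\in C^k$ into homogeneous components
$\ph_\ell$, where $\ph_\ell$ maps $\g_{i_1}\times\dots\times\g_{i_k}$ to
$\g_{i_1+\dots+i_k+\ell}$. Both $\partial$ and $\partial^*$ preserve
homogeneities. The geometry is \emph{regular} if $\ka_\ell=0$ for all
$\ell\leq0$.

\subsection{}\label{3.2}
Consider the subspace
$$
\W:=C^2_\p\cap\ker(\partial^*).
$$
By \ref{2.2}, $\W$ is a $\p$--module and $\partial^*(C^3_\p)\subset\W$.
Since $\p$ contains the grading element, $\W$ is a graded subspace.

\begin{lem*}
Suppose that $\ph\in\W+\im(\partial^*)\subset C^2$ satisfies
$i_A\partial\ph\in\W$ for all $A\in\m$. Then $\ph\in\W$.
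\end{lem*}
\begin{proof}
Every $w\in\W$ satisfies the hypotheses, because $i_Aw=0$ and
\eqref{cartan} give $i_A\partial w=A\cdot w\in\W$. Subtracting from $\ph$
its orthogonal projection to $\W$, we may assume that $\ph\perp\W$, and we
have to prove $\ph=0$.

Take $A\in\m$ and put $w:=i_A\partial\ph\in\W$. Using \eqref{codiff},
$\partial^*w=0$ and $A^\flat\in\q_+\subset\p$, we get
$$
\|i_A\partial\ph\|^2=\langle\ph,\partial^*(A^\flat\wedge w)\rangle
=\langle\ph,A^\flat\cdot w\rangle=0.
$$
Hence $\partial\ph\in C^3_\p$. But then $\partial^*\partial\ph\in\W$, so
$$
\|\partial\ph\|^2=\langle\ph,\partial^*\partial\ph\rangle=0.
$$
Thus $\ph$ is orthogonal to $\im(\partial^*)$ as well as to $\W$. Since it
lies in their sum, it vanishes.
\end{proof}

\subsection{}\label{3.3}
The only geometric input we need is the Bianchi identity. Inserting
\eqref{bracket} into the Jacobi identity for $X^\G$, $Y^\G$ and $Z^\G$
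gives
$$
\sum_{\text{cycl}}\Big([X,\ka(Y,Z)]-\ka([X,Y],Z)+(X^\G\ka)(Y,Z)
+\ka(\ka(X,Y),Z)\Big)=0.
$$
For $X,Y,Z\in\q_-$, the first two terms add up to $\partial\ka(X,Y,Z)$.
Hence $\partial\ka=-R(\ka)$, where for a smooth function $\nu:\G\to C^2$ we
define $R(\nu):\G\to C^3$ by
$$
R(\nu)(X,Y,Z):=\sum_{\text{cycl}}\Big((X^\G\nu)(Y,Z)+\nu(\nu(X,Y),Z)\Big)
\qquad(X,Y,Z\in\q_-).
$$
In the regular case, the component $R(\ka)_\ell$ involves only the $\ka_j$
with $j<\ell$. Indeed, the derivative of $\ka_j$ in a direction from
$\g_{-a}$ contributes to homogeneity $j+a$, the composition of $\ka_i$ and
$\ka_j$ contributes to homogeneity $i+j$, and $a,i,j\geq1$. Thus
\begin{equation}\label{bianchi}
\partial\ka_\ell=-R(\nu)_\ell,\qquad\text{where }
\nu=\ka_1+\dots+\ka_{\ell-1}.
\end{equation}

\begin{thm*}
A regular normal parabolic geometry of type $(G,Q)$ satisfies \eqref{cond}
if and only if $i_A\ka_H=0$ for all $A\in\p\cap\q_-$.
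\end{thm*}
\begin{proof}
Both $\ka$ and $\ka_H$ have values in $\ker(\partial^*)$. So the claim is
that $\ka$ has values in $\W$ if and only if $\ka_H$ has. If $\ka(u)\in\W$,
then $\ka_H(u)\in\W+\im(\partial^*)$ and $\partial\ka_H(u)=0$, so
$\ka_H(u)\in\W$ by Lemma \ref{3.2}.

Conversely, let $\ka_H$ have values in $\W$. Then $\ka$ has values in the
graded subspace $\W+\im(\partial^*)$, and hence so has each $\ka_\ell$.
Assume inductively that $\nu=\ka_1+\dots+\ka_{\ell-1}$ has values in $\W$.
For $\ell=1$ this is trivial. All derivatives of $\nu$ then have values in
$\W$, too. If we insert $A\in\m$ into $R(\nu)$, then every term in which $A$
is an argument of $\nu$ or of a derivative of $\nu$ vanishes. This leaves
$$
i_AR(\nu)=A^\G\nu.
$$
For $A\in\m\cap\g_{-a}$, equation \eqref{bianchi} therefore shows that
$i_A\partial\ka_\ell=-A^\G\ka_{\ell-a}$, which has values in $\W$. Such
elements $A$ span $\m$, so $\ka_\ell$ has values in $\W$ by Lemma
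\ref{3.2}.
\end{proof}

Combining this with \ref{2.2} and Theorem \ref{2.4}, we arrive at \v Cap's
characterization.

\begin{kor*}
A parabolic geometry of type $(G,Q)$ is locally isomorphic to
correspondence spaces of geometries of type $(G,P)$ if and only if
$\ka(\p,\g)=0$. If it is regular and normal, this is equivalent to
$\ka_H(\p,\g)=0$. In that case each sufficiently small twistor space (with
connected fibers) carries a normal geometry of type $(G,P)$ to which the
given one descends, and this geometry is unique up to isomorphism.
\end{kor*}

\section{Complements and an example}\label{4}

\subsection{Holomorphic geometries}\label{4.1}
Suppose that $G$ is complex and the geometry is holomorphic. In section
\ref{2} we may then use holomorphic leaf spaces and sections, and the maps
$s$, $\tilde s$, $\Phi$ and $F$ are holomorphic. In section \ref{3} we work
with complex multilinear maps. The involution $\theta$ is now conjugate
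linear and the inner products are Hermitian, and the proofs are unchanged.
So Corollary \ref{3.3} also holds in the holomorphic category, compare with
Corollary 3.4 of \cite{Cap}.

\subsection{Other curvature restrictions}\label{4.2}
Equation \eqref{bianchi} also yields the more general criterion in part (3)
of Theorem 3.2 of \cite{Cap}. Put
$\square=\partial\partial^*+\partial^*\partial$, and let
$\mathbb F\subset\ker(\partial^*)\subset C^2$ be a $Q$--submodule with
$\square(\mathbb F)\subset\mathbb F$. Assume that for $\ph,\chi\in\mathbb F$
the cyclic sum of $\ph(\chi(X,Y),Z)$ is mapped to $\mathbb F$ by
$\partial^*$. The criterion says that, for a regular normal geometry, $\ka$
has values in $\mathbb F$ provided that $\ka_H$ has.

To see this, assume inductively that $\nu$ in \eqref{bianchi} has values in
$\mathbb F$. For dual bases $\{X_i\}$ of $\q_-$ and $\{Z_i\}$ of $\q_+$, the
first part of $R(\nu)$ is $\sum_iZ_i\wedge X_i^\G\nu$. By \eqref{codiff},
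$\partial^*$ maps this to $\sum_iZ_i\cdot X_i^\G\nu$. Hence
$\square\ka_\ell=-\partial^*R(\nu)_\ell$ has values in $\mathbb F$. So
$\ph:=(\ka-\ka_H)_\ell(u)\in\im(\partial^*)$ satisfies
$\square\ph\in\mathbb F$. Since $\square$ is self--adjoint, it preserves
$\mathbb F^\perp$, so the component $\ph'$ of $\ph$ in $\mathbb F^\perp$ lies
in $\ker(\square)\subset\im(\partial^*)^\perp$. Thus
$\|\ph'\|^2=\langle\ph,\ph'\rangle=0$, and $\ka_\ell(u)\in\mathbb F$.

\subsection{An example}\label{4.3}
In Theorem \ref{2.4} one cannot avoid shrinking $U$, even if $P/Q$ and the
fibers of $\psi$ are connected. Let $G=SL(3,\mathbb R)$, let $P$ be the
stabilizer of the first coordinate axis, and let $Q$ be the subgroup of
upper triangular matrices. The correspondence space of an affine chart
$N\subset G/P$ is $N\times\mathbb RP^1$. Let $M$ be its universal covering,
with the pulled back flat geometry, so that $M\to N$ is a leaf space.

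Let $A\in\p$ be such that $\exp(tA)$ rotates the last two coordinates by
the angle $2\pi t$. The flow lines of $A^\G$ wind around $\mathbb RP^1$, so
over $M$ the map $\Fl_1^{A^\G}$ has no fixed points. On any correspondence
space this map is the identity, since $\exp(A)=e$. Thus $M$ does not embed
into a correspondence space. In particular, the embedding in the corollary
to Theorem 2.7 of \cite{Cap}, which is stated for arbitrary leaf spaces,
has to be understood locally.

\begin{thebibliography}{99}

\bibitem{CD} D.M.J. Calderbank, T. Diemer, Differential invariants and
curved Bernstein--Gelfand--Gelfand sequences, J. Reine Angew. Math.
\textbf{537} (2001), 67--103.

\bibitem{Cap} A. \v Cap, Correspondence spaces and twistor spaces for
parabolic geometries, J. Reine Angew. Math. \textbf{582} (2005), 143--172,
arXiv:math/0102097.

\bibitem{CDT} A. \v Cap, B. Doubrov, D. The, On C-class equations,
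arXiv:1709.01130.

\bibitem{book} A. \v Cap, J. Slov\'ak, \emph{Parabolic Geometries I:
Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math.
Soc., 2009.

\bibitem{CSS} A. \v Cap, J. Slov\'ak, V. Sou\v cek,
Bernstein--Gelfand--Gelfand sequences, Ann. of Math. \textbf{154} (2001),
97--113.

\bibitem{CSo} A. \v Cap, V. Sou\v cek, Relative BGG sequences; II. BGG
machinery and invariant operators, Adv. Math. \textbf{320} (2017),
1009--1062, arXiv:1510.03986.

\bibitem{Guo} Z. Guo, Two Fefferman-type constructions involving almost
Grassmann structures and path geometries, arXiv:2509.04878.

\bibitem{Helgason} S. Helgason, \emph{Differential Geometry, Lie Groups,
and Symmetric Spaces}, Academic Press, 1978.

\bibitem{Kostant} B. Kostant, Lie algebra cohomology and the generalized
Borel--Weil theorem, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{Tanaka} N. Tanaka, On the equivalence problems associated with
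simple graded Lie algebras, Hokkaido Math. J. \textbf{8} (1979), 23--84.

\end{thebibliography}
\end{document}
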